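# A short proof of scale-free unique continuation for infinite dimensional spectral subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Täufer–Tautenhahn theorem on scale-free unique continuation for infinite sums of eigenfunctions of Schrödinger operators. The known proof combines two Carleman estimates and two interpolation inequalities. We replace all four by one weighted Rellich inequality, proved here from the divergence theorem. Its boundary term carries the factor $|x|^2-\varepsilon^2$, so it compares the mass outside a small ball directly with the mass inside. As a by-product we remove the restriction relating the decay rate to the grid size.

## 1. Introduction

### The theorem

Let $G>0$, $L\in G\mathbb N$ and $\Lambda_L=(-L/2,L/2)^d$. Let $V$ be real, measurable and bounded. Consider $H=-\Delta+V$ on $L^2(\Lambda_L)$ with Dirichlet, Neumann or periodic boundary conditions. Fix an orthonormal basis of eigenfunctions $\psi_k$ with eigenvalues $E_k$, and put $E_k^+=\max\{0,E_k\}$.

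Let $0<\delta<G/2$. For each $j\in(G\mathbb Z)^d$ choose a ball $B(z_j,\delta)\subset j+\Lambda_G$, and set
$$W=\Lambda_L\cap\bigcup_j B(z_j,\delta).$$
We write $\|\cdot\|_S$ for the norm of $L^2(S)$. Balls $B(z,r)$ are always in $\mathbb R^d$. The letter $C$ denotes positive constants that depend only on $d$.

**Theorem 1.** *There is $N=N(d)$ with the following property. Let $D\ge1$, and let $\phi=\sum_k\alpha_k\psi_k\in L^2(\Lambda_L)$ satisfy either*
$$\sum_k e^{\kappa\sqrt{E_k^+}}|\alpha_k|^2\le D\|\phi\|_{\Lambda_L}^2\tag{a}$$
*with $\kappa\ge15\sqrt d\,G$, or*
$$\|\mathbf 1_{[\lambda,\infty)}(H)\phi\|_{\Lambda_L}^2\le De^{-\kappa\sqrt\lambda}\|\phi\|_{\Lambda_L}^2\quad\text{for all }\lambda>0\tag{b}$$
*with $\kappa\ge30\sqrt d\,G$. Then*
$$\|\phi\|_W^2\ge\Big(\frac\delta G\Big)^{N(1+G^{4/3}\|V\|_\infty^{2/3}+\ln D)}\|\phi\|_{\Lambda_L}^2.\tag{1}$$

This contains both main results of Täufer and Tautenhahn [TT], since $18e>30$.

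- Their Theorem 2.3 is case (a) with $\kappa\ge18e\sqrt d\,G$.
- Their Theorem 2.2 assumes $\kappa>18e\sqrt d\,G$ and a tail bound with $\sqrt{\lambda+\|V_-\|_\infty}$ in place of $\sqrt\lambda$, which implies (b). Its conclusion is (1) with the extra positive term $G/(\kappa-18e\sqrt d\,G)$ in the bracket.

### Previous proofs

Scale-free estimates of this form were proved for single eigenfunctions by Rojas-Molina and Veselić [RV], and for short energy intervals by Klein [K]. Nakić, Täufer, Tautenhahn and Veselić [NTTV1] treated all $\phi\in\operatorname{Ran}\mathbf 1_{(-\infty,E]}(H)$, $E\ge0$. This is case (a) with $\ln D=15\sqrt d\,G\sqrt E$. Truncating $\phi$ and applying their result does not give Theorem 1, because that argument requires $\kappa\gtrsim G\ln(G/\delta)$.

The proof in [TT] therefore reuses the machinery of [NTTV1]. It needs:

1. the boundary Carleman estimate of Lebeau and Robbiano [LR], with a weight from [JL];
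2. an interior Carleman estimate with a singular weight and a gradient term [NRT], refining [BK];
3. two interpolation inequalities, one derived from each Carleman estimate, with the dependence of their constants and exponents on $\delta$ tracked;
4. upper and lower $H^1$ bounds for an extension of $\phi$ to $d+1$ variables;
5. a separate scaling argument when $L/G$ is even and, for case (b), a comparison with the eigenvalues of the Laplacian.

I know of no simpler proof in the literature. The later extensions of [NTTV1] to unbounded domains [NTTV2] and singular potentials [DRST] keep both Carleman estimates.

### What is new

Items 1–3 are replaced by Lemma 2 and a single cutoff. Of item 4 only the upper bound is needed. Both parities of $L/G$ are treated together, and (b) reduces to (a) in one line. No Carleman estimate, three-ball inequality or spectral inequality is quoted.

The complete proof of Theorem 1 occupies Sections 2 and 3. Section 4 is a supplement that treats every pair $(\kappa,G)$, answering the question in [TT, Remark 2.4].

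The idea is to work in the half-space $\{(x,t):t>0\}$ with a weight that has two poles below it, at depths $\varepsilon^2$ and $1$. The normal derivative of this weight changes sign exactly at $|x|=\varepsilon$. Hence one boundary integral contains both the observed mass and the mass to be estimated, with opposite signs. The weight has a power singularity, which gives the power of $\delta$ in (1).

Several ingredients are borrowed. The extra variable comes from [LR, JL], reflection and summation over cells from [RV, NTTV1], and the absorption that yields the exponent $2/3$ from [BK]. Carleman estimates whose boundary term changes sign are a tool of the partial data Calderón problem [BU, KSU]. The function $s$ below is one of the limiting Carleman weights classified in [DKSU], where their link with conformal vector fields is also shown. An inversion turns it into the logarithmic weight of [KSU]. The new point is that this placement of the poles yields the whole theorem, with its dependence on $\delta$, in one step.

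## 2. The local estimate

Let $n=d+1$ and $X=(x,t)\in\mathbb R^d\times\mathbb R$. In this section $\Delta$ and $\nabla$ act in all $n$ variables. For $0<\varepsilon\le\frac12$ and $t\ge0$ put
$$a=(x,t+\varepsilon^2),\qquad b=(x,t+1),\qquad \rho=\frac{|a|}{|b|}\in(0,1),\qquad \omega(\rho)=\frac{e^{2\rho}}{\rho^4}.$$
The function $\rho$ is smooth on the closed half-space $t\ge0$. On $(0,1)$, the function $\omega$ is decreasing and greater than $1$. Set $\tau_0=48^2(1+\|V\|_\infty^{2/3})$.

**Lemma 2.** *Let $u\in H^2(\mathbb R^n)$ be odd in $t$, with compact support in $\{|X|<5\}$. Then for all $\tau\ge\tau_0$,*
$$\int_{t=0}(|x|^2-\varepsilon^2)\,\omega(\rho)^\tau|\partial_tu|^2\,dx\le\int_{t>0}\omega(\rho)^\tau|\Delta u-Vu|^2\,dX.\tag{2}$$

*Proof.* Unmarked integrals are over $\{t>0\}$.

**The vector field.** Put $\ell=|b-a|=1-\varepsilon^2$ and $s=\ln\rho$, so that $\nabla s=a/|a|^2-b/|b|^2$. Define
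$$g=|\nabla s|^2=\frac{\ell^2}{|a|^2|b|^2},\qquad Y=\frac{\nabla s}{g}=\frac{|b|^2a-|a|^2b}{\ell^2},\qquad \mu=\frac{|b|^2-|a|^2}{\ell^2}.$$
The function $\mu$ is affine, and direct computation gives
$$\Delta s=(n-2)\mu g,\qquad \partial_iY_j=\mu\delta_{ij}+\frac{2(b_ia_j-a_ib_j)}{\ell^2},\qquad Y_n(x,0)=\frac{\varepsilon^2-|x|^2}{\ell}.$$
So the Jacobian of $Y$ is $\mu I$ plus an antisymmetric matrix, and $\operatorname{div}Y=n\mu$.

**Two identities.** Let $w$ be real, smooth and compactly supported on $\{t\ge0\}$, with $w=0$ on $t=0$. Put
$$Mw=2Y\cdot\nabla w+(n-2)\mu w.$$
By the form of the Jacobian, and since $\Delta\mu=0$,
$$\begin{aligned}\nabla w\cdot\nabla Mw&=Y\cdot\nabla|\nabla w|^2+n\mu|\nabla w|^2+(n-2)w\nabla w\cdot\nabla\mu\\&=\operatorname{div}\Big(|\nabla w|^2Y+\tfrac{n-2}{2}w^2\nabla\mu\Big).\end{aligned}$$
On $t=0$ we have $Mw=2Y_n\partial_tw$ and $|\nabla w|^2=(\partial_tw)^2$. Green's formula therefore gives the Rellich identity
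$$\int\Delta w\,Mw=\int_{t=0}(-2Y_n+Y_n)(\partial_tw)^2=\frac1\ell\int_{t=0}(|x|^2-\varepsilon^2)(\partial_tw)^2.\tag{3}$$
Next, $gMw=2\nabla s\cdot\nabla w+w\Delta s$, so $g\,w\,Mw=\operatorname{div}(w^2\nabla s)$. Thus for every smooth function $q$ of one variable,
$$\int g\,q(s)\,w\,Mw=-\int g\,q'(s)\,w^2.\tag{4}$$

**Conjugation.** Suppose first that $u$ is real and smooth. Let $f(s)=\tau(2s-e^s)$ and $w=e^{-f(s)}u$. Then $e^{-2f}=\omega(\rho)^\tau$ and
$$e^{-f}\Delta u=\Delta w+gf'Mw+gqw,\qquad q=f'^2+f''.\tag{5}$$
Since $e^s=\rho<1$,
$$f'=\tau(2-\rho)\ge\tau,\qquad -q'=\tau\rho\,(2f'+1)\ge2\tau^2\rho.$$
Let $\mathcal B$ denote the left side of (2). Multiply (5) by $Mw$, integrate, and use (3) and (4). Since $\partial_tw=e^{-f}\partial_tu$ on $t=0$, we get
$$\frac{\mathcal B}{\ell}+\tau\int g(Mw)^2+2\tau^2\int g\rho\,w^2\le\int e^{-f}\Delta u\,Mw\le\tau\int g(Mw)^2+\int\frac{e^{-2f}(\Delta u)^2}{4\tau g}.$$
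On the support of $w$ we have $|a|\le|b|\le6$. As $\ell\ge\frac34$, this gives $g\ge g\rho=\ell^2/(|a||b|^3)\ge c:=48^{-2}$. Hence
$$\frac{\mathcal B}{\ell}+2c\tau^2\int\omega(\rho)^\tau|u|^2\le\frac1{4c\tau}\int\omega(\rho)^\tau|\Delta u|^2.\tag{6}$$
This extends to complex $u$ by adding the inequalities for the real and imaginary parts. It extends to $u\in H^2$ by convolution with a radial mollifier, which preserves oddness. The term $\mathcal B$ converges by the trace theorem.

Finally, insert $|\Delta u|^2\le2|\Delta u-Vu|^2+2\|V\|_\infty^2|u|^2$ in (6). For $\tau\ge\tau_0$ we have $c^2\tau^3\ge\|V\|_\infty^2$, so the term with $\|V\|_\infty^2$ is absorbed on the left. Since $\ell/(2c\tau)\le1$, (2) follows. $\square$

**Lemma 3.** *Let $F\in H^2_{\rm loc}(\mathbb R^n)$ be odd in $t$ and satisfy $\Delta F=VF$. Put $\varphi=\partial_tF(\cdot,0)$. Then for $z\in\mathbb R^d$, $0<r\le1$ and $\tau\ge\tau_0$,*
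$$\|\varphi\|_{B(z,1)}^2\le(2/r)^{9\tau}\|\varphi\|_{B(z,r)}^2+Ce^{-\tau/10}\|F\|_{H^1(B(z,5)\times(0,5))}^2.\tag{7}$$

*Proof.* Translate so that $z=0$. Fix a radial $\chi\in C_c^\infty(\{|X|<5\})$ with $\chi=1$ on $|X|\le4$. Apply Lemma 2 to $u=\chi F$ with $\varepsilon=r/2$.

The function $\Delta u-Vu=2\nabla\chi\cdot\nabla F+F\Delta\chi$ vanishes for $|X|<4$. For $|X|\ge4$ and $t\ge0$ we have $\rho\ge|X|/(|X|+1)\ge\frac45$. So the right side of (2) is at most $C\omega(\frac45)^\tau\|F\|_{H^1}^2$, with the $H^1$ norm as in (7).

On $t=0$ we have $\partial_tu=\chi\varphi$, and $\rho^2=(|x|^2+\varepsilon^4)/(|x|^2+1)$ increases with $|x|$. We bound $p=(|x|^2-\varepsilon^2)\omega(\rho)^\tau$ from below in three regions.

- If $|x|<r$, then $\omega(\rho)\le\omega(\varepsilon^2)\le2\varepsilon^{-8}\le\varepsilon^{-9}$. So $p\ge-\frac14\varepsilon^{-9\tau}$.
- If $r\le|x|\le1$, then $\rho^2\le\frac{17}{32}<(\frac34)^2$. Also $|x|^2-\varepsilon^2\ge\frac12(|x|^2+\varepsilon^4)\ge\frac12\rho^2\ge1/\omega(\rho)$, where the last step uses $e^\rho\ge2\rho$. So $p\ge\omega(\frac34)^{\tau-1}$.
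- If $|x|>1$, then $p\ge0$.

Therefore (2) gives
$$\omega(\tfrac34)^{\tau-1}\|\varphi\|_{B(0,1)\setminus B(0,r)}^2\le\tfrac14(2/r)^{9\tau}\|\varphi\|_{B(0,r)}^2+C\omega(\tfrac45)^\tau\|F\|_{H^1}^2.$$
Divide by $\omega(\frac34)^{\tau-1}\ge1$ and add $\|\varphi\|_{B(0,r)}^2$ to both sides. Since $\omega(\frac45)/\omega(\frac34)=e^{1/10}(\frac{15}{16})^4<e^{-1/10}$, we obtain (7). $\square$

## 3. Proof of Theorem 1

**Step 1: reductions.** Normalize $\|\phi\|_{\Lambda_L}=1$. If (b) holds, then by Tonelli's theorem
$$\sum_ke^{\frac\kappa2\sqrt{E_k^+}}|\alpha_k|^2=1+\int_0^\infty\frac\kappa2e^{\kappa\xi/2}\,\|\mathbf 1_{[\xi^2,\infty)}(H)\phi\|_{\Lambda_L}^2\,d\xi\le1+D.$$
So (a) holds with $\kappa/2$ and $1+D$. As $\ln(1+D)\le1+\ln D$, it suffices to treat (a). There we may decrease $\kappa$ to $15\sqrt d\,G$.

The substitution $x\mapsto\theta x$ divides $G,\delta,L,\kappa$ by $\theta$ and multiplies $\|V\|_\infty$ and $E_k$ by $\theta^2$. It preserves both (a) and (1). So we may assume
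$$\kappa=10,\qquad R:=\tfrac32\sqrt d\,G=1.$$
Steps 2 and 3 use only (a) with $\kappa=10$, and $R\ge1$.

**Step 2: extension.** Extend $\phi$ and the $\psi_k$ from $\Lambda_L$ to $\mathbb R^d$ by odd reflections in the Dirichlet case, by even reflections in the Neumann case, and periodically in the periodic case. Extend $V|_{\Lambda_L}$ by even reflections in the first two cases and periodically in the third.

The trigonometric eigenfunctions of the Laplacian on $\Lambda_L$ are their own extensions. Expanding $\psi_k$ in them gives a $2L$-periodic Fourier series that converges in $H^2_{\rm loc}$. Hence $\psi_k\in H^2_{\rm loc}(\mathbb R^d)$, and $\Delta\psi_k=(V-E_k)\psi_k$ on $\mathbb R^d$.

Let $h_k$ be the solution of $h_k''=E_kh_k$ with $h_k(0)=0$ and $h_k'(0)=1$. For $K\in\mathbb N$ put
$$F(x,t)=\sum_{k\le K}\alpha_k\psi_k(x)h_k(t).$$
Then $F$ satisfies the hypotheses of Lemma 3, with $\varphi=\sum_{k\le K}\alpha_k\psi_k$. For $0\le t\le5$,
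$$|h_k'|\le e^{5\sqrt{E_k^+}},\qquad|h_k|\le5e^{5\sqrt{E_k^+}},\qquad E_kh_k^2=h_k'^2-1.$$
For each $t$ we have $\|\nabla_xF\|_{\Lambda_L}^2=\langle(H-V)F,F\rangle$. Orthonormality and (a) now give
$$\|F\|_{H^1(\Lambda_L\times(0,5))}^2\le\sum_{k\le K}|\alpha_k|^2\int_0^5\big((1+\|V\|_\infty+E_k)h_k^2+h_k'^2\big)\,dt\le C(1+\|V\|_\infty)D.\tag{8}$$
The same bound holds on each of the reflected or translated copies of $\Lambda_L$ that tile $\mathbb R^d$.

**Step 3: summation.** Let $J=\{j\in(G\mathbb Z)^d:j+\Lambda_G\subset\Lambda_L\}$, and put
$$m(y,r)=\sum_{j\in J}\|\phi\|_{B(z_j+y,\,r)}^2\qquad(y\in\mathbb R^d).$$
Theorem 1 needs only $y=0$; other shifts are used in Section 4.

A point lies in at most $(2+10/G)^d$ of the balls $B(z_j+y,5)$, $j\in J$. Their union meets at most $(3+10/L)^d$ copies of $\Lambda_L$. Both numbers are at most $C$, because $L\ge G\ge2/(3\sqrt d)$. Sum (7) over the centres $z_j+y$ and use (8). Then let $K\to\infty$, so that $\varphi\to\phi$ in $L^2_{\rm loc}$. For $0<r\le1$ and $\tau\ge\tau_0$ this gives
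$$m(y,1)\le(2/r)^{9\tau}m(y,r)+C(1+\|V\|_\infty)D\,e^{-\tau/10}.$$
Put $A=C_1(1+\|V\|_\infty^{2/3}+\ln D)$, with $C_1=C_1(d)$ so large that $A\ge\tau_0$ and $C(1+\|V\|_\infty)D\le\frac12e^A$. Then
$$m(y,1)\le(2/r)^{9\tau}m(y,r)+\tfrac12e^{A-\tau/10}\qquad(0<r\le1,\ \tau\ge A).\tag{9}$$

The cells $j+\Lambda_G$, $j\in J$, tile $\Lambda_L$ if $L/G$ is odd. They leave out a boundary layer of width $G/2$ if $L/G$ is even. In both cases each $x\in\Lambda_L$ satisfies $|x-j|_\infty<G$ for some $j\in J$, and then $|x-z_j|<R$. Also, the balls $B(z_j,\delta)$, $j\in J$, are disjoint subsets of $W$. Hence
$$m(0,R)\ge1,\qquad m(0,\delta)\le\|\phi\|_W^2.\tag{10}$$

**Step 4: conclusion.** Recall that $R=1$, so $\delta<G/2<1$. Take $y=0$, $r=\delta$ and $\tau=10A$ in (9). By (10),
$$1\le(2/\delta)^{90A}\|\phi\|_W^2+\tfrac12,\qquad\text{that is,}\qquad\|\phi\|_W^2\ge\tfrac12(\delta/2)^{90A}.$$
Here $G=2/(3\sqrt d)$ depends only on $d$, and $\delta/G<\frac12$. So $\delta/2\ge(\delta/G)^C$ and $A\le C(1+G^{4/3}\|V\|_\infty^{2/3}+\ln D)$. This proves (1). $\square$

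## 4. Supplement: arbitrary decay rates

Täufer and Tautenhahn ask whether their theorem holds for every pair $(\kappa,G)$. They suggest a chain of balls, but note that it might lose the dependence on $\delta$ and $V$. Inequality (9) has the same kind of quantity on both sides, so it can be iterated directly and keeps that dependence.

**Theorem 4.** *There is $N=N(d)$ such that, if (a) or (b) holds with any $\kappa>0$ and $D\ge1$, then*
$$\|\phi\|_W^2\ge\Big(\frac\delta G\Big)^{Ne^{NG/\kappa}(1+G^{4/3}\|V\|_\infty^{2/3}+\ln D)}\|\phi\|_{\Lambda_L}^2.$$

*Proof.* As in Step 1, we may assume (a), $\|\phi\|_{\Lambda_L}=1$ and, by scaling, $\kappa=10$. Then $R=15\sqrt d\,G/\kappa$. Theorem 1 covers $R\le1$, so let $R\ge1$. Then (9) and (10) hold.

Suppose that $m(y,1)\ge e^{-\sigma}$ for some $\sigma\ge A$. Taking $\tau=20\sigma$ in (9) gives
$$m(y,r)\ge\tfrac12e^{-\sigma}(r/2)^{180\sigma}\ge(r/2)^{183\sigma}\qquad(0<r\le1).\tag{11}$$
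In particular, $m(y',1)\ge m(y,\frac12)\ge e^{-300\sigma}$ whenever $|y'-y|\le\frac12$.

The ball $B(0,R)$ is covered by at most $(3R)^d$ unit balls with centres in $B(0,R)$. By (10), one centre $y$ satisfies $m(y,1)\ge(3R)^{-d}\ge e^{-3dRA}$. Move from $y$ to $0$ in at most $3R$ steps of length at most $\frac12$. We obtain
$$m(0,1)\ge e^{-\sigma},\qquad\sigma=300^{3R}\cdot3dRA.$$
Now apply (11) with $y=0$ and $r=\delta/R\le\min\{\delta,1\}$. Since $r/2=\delta/(3\sqrt d\,G)\ge(\delta/G)^C$, (10) gives $\|\phi\|_W^2\ge(\delta/G)^{C\sigma}$. Finally, $R\ge1$ implies $A\le C(1+G^{4/3}\|V\|_\infty^{2/3}+\ln D)$, and the claim follows. $\square$

## References

[BK] J. Bourgain, C. E. Kenig, *On localization in the continuous Anderson–Bernoulli model in higher dimension*, Invent. Math. 161 (2005), 389–426.

[BU] A. L. Bukhgeim, G. Uhlmann, *Recovering a potential from partial Cauchy data*, Comm. Partial Differential Equations 27 (2002), 653–668.

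[DKSU] D. Dos Santos Ferreira, C. E. Kenig, M. Salo, G. Uhlmann, *Limiting Carleman weights and anisotropic inverse problems*, Invent. Math. 178 (2009), 119–171.

[DRST] A. Dicke, C. Rose, A. Seelmann, M. Tautenhahn, *Quantitative unique continuation for spectral subspaces of Schrödinger operators with singular potentials*, arXiv:2011.01801.

[JL] D. Jerison, G. Lebeau, *Nodal sets of sums of eigenfunctions*, in: Harmonic Analysis and Partial Differential Equations, Univ. Chicago Press, 1999, 223–239.

[K] A. Klein, *Unique continuation principle for spectral projections of Schrödinger operators and optimal Wegner estimates for non-ergodic random Schrödinger operators*, Comm. Math. Phys. 323 (2013), 1229–1246.

[KSU] C. E. Kenig, J. Sjöstrand, G. Uhlmann, *The Calderón problem with partial data*, Ann. of Math. 165 (2007), 567–591.

[LR] G. Lebeau, L. Robbiano, *Contrôle exact de l'équation de la chaleur*, Comm. Partial Differential Equations 20 (1995), 335–356.

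[NRT] I. Nakić, C. Rose, M. Tautenhahn, *A quantitative Carleman estimate for second-order elliptic operators*, Proc. Roy. Soc. Edinburgh Sect. A 149 (2019), 915–938.

[NTTV1] I. Nakić, M. Täufer, M. Tautenhahn, I. Veselić, *Scale-free unique continuation principle for spectral projectors, eigenvalue-lifting and Wegner estimates for random Schrödinger operators*, Anal. PDE 11 (2018), 1049–1081.

[NTTV2] I. Nakić, M. Täufer, M. Tautenhahn, I. Veselić, *Unique continuation and lifting of spectral band edges of Schrödinger operators on unbounded domains*, with an appendix by A. Seelmann, arXiv:1804.07816.

[RV] C. Rojas-Molina, I. Veselić, *Scale-free unique continuation estimates and applications to random Schrödinger operators*, Comm. Math. Phys. 320 (2013), 245–274.

[TT] M. Täufer, M. Tautenhahn, *Scale-free and quantitative unique continuation for infinite dimensional spectral subspaces of Schrödinger operators*, arXiv:1609.07408.
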